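\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\mathrm{area}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}

\title{Area law for lattice Yang--Mills theories, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao, Nissim and Sheffield that $\U(N)$ lattice Yang--Mills theory has area law at small $\beta$, with a threshold and a decay rate independent of $N$. The proof is a single induction on the number of plaquettes in the action. Each step integrates out one edge, using that the $k$th absolute moment of the trace of a Haar unitary is at most $k!$. The result is the stronger bound $|\langle W_\ell\rangle|\le (8(d-1)|\beta|)^{\area(\ell)}$, with no perimeter factor.
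\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Wilson's criterion for quark confinement \cite{Wil74} asks that the expectation of a Wilson loop observable be exponentially small in the area that the loop encloses. This property is called \emph{area law}. Osterwalder and Seiler \cite{OS78} proved it at strong coupling by a cluster expansion. For the group $\U(N)$ in dimension $d$, with plaquette weight $\exp(2\beta\operatorname{Re}\Tr U_p)$, their argument requires $\beta\le c(d)/N$.

Cao, Nissim and Sheffield \cite{CNS25a} removed the dependence on $N$. Their main theorem states that for each $d\ge2$ there is $\beta_0(d)>0$ such that
\begin{equation}\label{eq:CNS}
|\langle W_\ell\rangle_{\Lambda,\beta,N}|\le C_{1,d}\,C_N^{|\ell|}\exp(-C_{2,d}\,\area(\ell))
\end{equation}
for all $0\le\beta\le\beta_0(d)$, all $N\ge1$, and all rectangular loops $\ell$ in a finite box $\Lambda$. Here $|\ell|$ is the perimeter, and the positive constants depend only on $d$ or on $N$, as indicated. Their proof is a contraction argument for the master loop equation of a truncated model, followed by an analysis of the plaquettes at which the truncation fails.

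The same authors later \cite{CNS25b} reached the larger range $\beta\le c(d)N$, by combining the Bakry--\'Emery and semigroup estimates of \cite{SZZ23} with a criterion of Durhuus and Fr\"ohlich \cite{DF80}. The decay rate obtained there deteriorates as $N$ grows, so that result does not contain \eqref{eq:CNS}. In a different direction, Chatterjee \cite{Cha26} recently gave a short proof of a weaker, logarithmic form of confinement that holds at all couplings when $d=3$.

The purpose of this note is to give an elementary proof of \eqref{eq:CNS}, in the following form. The notation is set up in Section \ref{section:preliminaries}.

\begin{theorem}[Area law]\label{thm:main}
Let $d\ge2$, $N\ge1$ and $\beta\in\R$. In $\U(N)$ lattice Yang--Mills theory on a finite box $\Lambda\subseteq\Z^d$, every rectangular loop $\ell$ satisfies
\[
|\langle W_\ell\rangle_{\Lambda,\beta,N}|\le\big(8(d-1)|\beta|\big)^{\area(\ell)}.
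\]
In particular, \eqref{eq:CNS} holds with $\beta_0(d)=\frac1{16(d-1)}$, $C_{1,d}=C_N=1$ and $C_{2,d}=\log2$.
\end{theorem}

\begin{remark}
Some comments on the scope of Theorem \ref{thm:main} are in order.
\begin{enumerate}
\item It also implies the quantitative bound of \cite[Section 4]{CNS25a}, which is $2|\ell|N^{|\ell|/4-1}\alpha^{\area(\ell)}$ for large $N$, with a certain $\alpha\ge2\cdot10^{3d+3}d\beta$.
\item The proof applies to arbitrary loops and to products of Wilson loops (Proposition \ref{prop:main}), and to the group $\SU(N)$ (Remark \ref{remark:SU}).
\item The bound is trivial once $8(d-1)|\beta|\ge1$. It does not cover the range $\beta\le c(d)N$ of \cite{CNS25b}.
\end{enumerate}
\end{remark}

The idea of the proof is to forget almost everything about $W_\ell$. We keep only its supremum norm and its \emph{charge}, which records how it responds when an edge variable is multiplied by a phase. Given an observable, pick an edge $e$ at which its charge is nonzero, Taylor expand the weights of the plaquettes containing $e$, and integrate over $U_e$. The term of order zero vanishes. Each term of order $k$ is a new observable, in a model with fewer plaquettes, whose charge has lost at most $k$ units of area. The $k$ new traces are integrated against Haar measure, so they cost at most $k!$ rather than $N^k$, and this cancels the $1/k!$ from the exponential. What remains is a geometric series.

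\begin{remark}[Comparison to the proofs of \cite{OS78} and \cite{CNS25a}]
Expanding the plaquette weights and using the center of the group to discard terms goes back to \cite{Wil74,OS78}. Our notion of area is that of \cite{CNS25a}, where one also finds the picture of exploring a spanning surface edge by edge. The main obstacle in \cite{CNS25a} is that the loop equation differentiates the observable, which produces splitting and merger terms whose number is not bounded. We never differentiate the observable, so these terms do not arise and nothing has to be truncated. We also do not count clusters, or treat small $N$ separately. No result of either paper is used.
\end{remark}

\begin{remark}[Relation to mean field bounds]
The closest earlier argument that we know is the mean field bound $\langle W_\ell\rangle\le(2(d-1)\beta)^{\area(\ell)}$ for $\Z_2$ gauge theory with plaquette weight $e^{\beta U_p}$; see \cite{TUW81,SBO83} and the account in \cite{SBM12}. It too is proved by decoupling the plaquettes at one edge of the loop and iterating, but it relies on the Griffiths inequalities. We avoid correlation inequalities by including all observables of a given charge, and all sets of plaquettes, in the induction hypothesis. The general device of replacing a cluster expansion by an induction on the size of the system is familiar from Dobrushin's work \cite{Dob96}.
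\end{remark}

Section \ref{section:preliminaries} contains the definitions and three standard lemmas. The induction is carried out in Section \ref{section:estimate}.

\section{Preliminaries}\label{section:preliminaries}

Fix a finite box $\Lambda\subseteq\Z^d$. Let $E_\Lambda^+$ and $\mc P_\Lambda^+$ be its sets of edges and plaquettes, each taken with one fixed orientation. We write $e^{-1}$ and $p^{-1}$ for the reversed edge and plaquette. Every edge lies in at most $2(d-1)$ plaquettes of $\mc P_\Lambda^+$.

A configuration is a family $U=(U_e)_{e\in E_\Lambda^+}$ of matrices in $\U(N)$, with the convention $U_{e^{-1}}=U_e^{-1}$. We write $dU=\prod_e dU_e$ for the product of Haar probability measures. An \emph{observable} is any continuous complex-valued function of $U$. For a loop $\ell=e_1\cdots e_n$, and in particular for an oriented plaquette, set
\[
U_\ell:=U_{e_1}\cdots U_{e_n},\qquad W_\ell:=\tfrac1N\Tr U_\ell .
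\]
Note that $|W_\ell|\le1$.

\begin{definition}[Lattice Yang--Mills]
For $P\subseteq\mc P_\Lambda^+$, let
\[
S_P:=2\beta\sum_{p\in P}\operatorname{Re}\Tr U_p=\beta\sum_{p\in P}\big(\Tr U_p+\Tr U_{p^{-1}}\big),\qquad Z_P:=\int e^{S_P}\,dU .
\]
The Yang--Mills expectation $\langle F\rangle_{\Lambda,\beta,N}$ is $Z_P^{-1}\int Fe^{S_P}\,dU$ with $P=\mc P_\Lambda^+$.
\end{definition}

\subsection{Charge and area}

\begin{definition}[Charge]
Let $j:E_\Lambda^+\to\Z$. An observable $F$ \emph{has charge $j$} if, for every $e\in E_\Lambda^+$ and every $z\in\C$ with $|z|=1$, replacing $U_e$ by $zU_e$ multiplies $F$ by $z^{j(e)}$. The zero function has every charge.
\end{definition}

Charges add when observables are multiplied. For a loop $\ell$, the observable $\Tr U_\ell$ has charge $j_\ell$, where $j_\ell(e)$ is the number of occurrences of $e$ in $\ell$ minus the number of occurrences of $e^{-1}$.

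\begin{lemma}[Selection rule]\label{lemma:selection}
Let $F$ have charge $j$, and let $e\in E_\Lambda^+$. Then $\int F\,dU_e$ has charge $j$, and it vanishes identically if $j(e)\ne0$.
\end{lemma}

\begin{proof}
Invariance of Haar measure gives $\int F\,dU_e=z^{j(e)}\int F\,dU_e$ whenever $|z|=1$. This proves the second claim. Since the integral does not depend on $U_e$, it is also the required transformation rule at $e$. The rule at every other edge is inherited from $F$.
\end{proof}

\begin{definition}[Area]
Let $\area(j)$ be the least $m\ge0$ such that $j+j_{p_1}+\dots+j_{p_m}=0$ for some oriented plaquettes $p_1,\dots,p_m$ of $\Lambda$, with repetitions allowed. If there is no such $m$, let $\area(j):=\infty$. For a loop $\ell$, put $\area(\ell):=\area(j_\ell)$.
\end{definition}

Directly from the definition, $\area(0)=0$, and for any oriented plaquettes $p_1,\dots,p_k$,
\begin{equation}\label{eq:area}
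\area(j+j_{p_1}+\dots+j_{p_k})\ge\area(j)-k .
\end{equation}
For completeness, we check that rectangles have their usual area.

\begin{lemma}[Area of a rectangle]\label{lemma:rectangle}
If $\ell$ bounds an $R\times T$ rectangle, then $\area(\ell)=RT$.
\end{lemma}

\begin{proof}
Tiling the rectangle shows that $\area(\ell)\le RT$. For the converse, say that its sides are parallel to the first two axes, and project onto the first two coordinates. Let $q=[a,a+1]\times[b,b+1]$ be one of the $RT$ unit squares of the projected rectangle. Let $\omega_q(j)$ be the sum of $j(e)$ over the edges $e$ in the second coordinate direction, all oriented upwards, whose starting point $x$ has $x_1\le a$ and $x_2=b$. Then $\omega_q(j_\ell)=\pm1$, while $\omega_q(j_p)=0$ unless $p$ projects onto $q$. So if $j_\ell+j_{p_1}+\dots+j_{p_m}=0$, then every $q$ is the projection of some $p_i$, and $m\ge RT$.
\end{proof}

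\subsection{Moments of the trace}

The uniformity in $N$ comes from the following classical bound. Much more precise statements can be found in \cite{DS94,Rai98}.

\begin{lemma}[Moment bound]\label{lemma:moments}
For all $N,k\ge1$, we have $\int_{\U(N)}|\Tr V|^k\,dV\le k!$.
\end{lemma}

\begin{proof}
The representation $V\mapsto V^{\otimes k}$ has character $(\Tr V)^k$. By orthogonality of characters, $\int|\Tr V|^{2k}\,dV$ is the dimension of the space of operators on $(\C^N)^{\otimes k}$ that commute with every $V^{\otimes k}$. By Schur--Weyl duality \cite[Section 4.2]{GW09}, this space is spanned by the $k!$ permutations of the tensor factors. Cauchy--Schwarz now gives $\int|\Tr V|^k\,dV\le\sqrt{k!}\le k!$.
\end{proof}

\begin{remark}[Avoiding representation theory]
One can instead integrate by parts. If $f$ is a polynomial in the entries of $V$ and $V^{-1}$, then $\int\frac{d}{dt}\big|_{t=0}f(e^{tA}V)\,dV=0$ for skew-Hermitian $A$, and hence for all $A$ by complex linearity. Take $A$ to be the matrix unit $E_{ab}$ and $f=V_{ab}(\Tr V)^{k-1}(\Tr V^{-1})^k$, and sum over $a,b$. With $m_k:=\int|\Tr V|^{2k}\,dV$, this gives
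\[
Nm_k+(k-1)\int\Tr(V^2)(\Tr V)^{k-2}(\Tr V^{-1})^k\,dV=kNm_{k-1},
\]
where the second term is absent if $k=1$. Since $|\Tr(V^2)|\le N$, we get $m_k\le(2k-1)m_{k-1}\le k^2m_{k-1}$. Thus $m_k\le(k!)^2$, and the lemma again follows by Cauchy--Schwarz.
\end{remark}

\section{Inductive estimate}\label{section:estimate}

In this section we prove the following bound, in which $\alpha^\infty:=0$.

\begin{prop}[Area law for charged observables]\label{prop:main}
Let $\alpha:=8(d-1)|\beta|$, and suppose that $0<\alpha<1$. For every $P\subseteq\mc P_\Lambda^+$, every $j$, and every observable $F$ of charge $j$,
\begin{equation}\label{eq:main}
\bigg|\int Fe^{S_P}\,dU\bigg|\le\alpha^{\area(j)}\,\|F\|_\infty\,Z_P .
\end{equation}
\end{prop}

The main theorem is a special case.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $0<\alpha<1$, apply \eqref{eq:main} with $P=\mc P_\Lambda^+$ and $F=W_\ell$. The case $\alpha=0$ follows by continuity in $\beta$, and the case $\alpha\ge1$ follows from $|W_\ell|\le1$.
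\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $|P|$, for all $j$ and $F$ at once. If $j=0$, then \eqref{eq:main} is trivial. Otherwise, fix an edge $e$ with $j(e)\ne0$, and let $Q$ be the set of plaquettes of $P$ that contain neither $e$ nor $e^{-1}$. Since $S_Q$ does not depend on $U_e$, Lemma \ref{lemma:selection} gives
\begin{equation}\label{eq:zero}
\int Fe^{S_Q}\,dU=0 .
\end{equation}
This settles the case $Q=P$, and with it the base case $P=\varnothing$. So assume that $|Q|<|P|$. Write
\[
S_P=S_Q+H,\qquad H=\beta\sum_{p\in D}\Tr U_p,
\]
where $D$ consists of both orientations of each plaquette in $P\setminus Q$. Then $|D|\le4(d-1)$, so $|\beta||D|\le\alpha/2$.

The function $H$ is real. Also $\int H\,dU_e=0$ by Lemma \ref{lemma:selection}, because $j_p(e)=\pm1$ for $p\in D$. Hence
\begin{equation}\label{eq:Z}
Z_P=\int e^He^{S_Q}\,dU\ge\int(1+H)e^{S_Q}\,dU=Z_Q .
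\end{equation}

Next, expand $e^H$ in its uniformly convergent power series and integrate over $U_e$ first. The term of order zero vanishes by \eqref{eq:zero}, which leaves
\begin{equation}\label{eq:expansion}
\int Fe^{S_P}\,dU=\sum_{k\ge1}\frac{\beta^k}{k!}\sum_{p_1,\dots,p_k\in D}\int F_{p_1,\dots,p_k}\,e^{S_Q}\,dU,
\end{equation}
where
\[
F_{p_1,\dots,p_k}:=\int F\prod_{i=1}^k\Tr U_{p_i}\,dU_e .
\]
By Lemma \ref{lemma:selection}, this observable has charge $j+j_{p_1}+\dots+j_{p_k}$, whose area is at least $\area(j)-k$ by \eqref{eq:area}. To bound its size, fix all edge variables other than $U_e$. Each $U_{p_i}$ then has the form $AU_e^{\pm1}B$ with fixed $A,B\in\U(N)$, and so is Haar distributed under $dU_e$. H\"older's inequality and Lemma \ref{lemma:moments} give
\[
|F_{p_1,\dots,p_k}|\le\|F\|_\infty\prod_{i=1}^k\bigg(\int|\Tr U_{p_i}|^k\,dU_e\bigg)^{1/k}\le k!\,\|F\|_\infty .
\]
Applying the induction hypothesis for $Q$ to each term of \eqref{eq:expansion}, we obtain
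\[
\bigg|\int Fe^{S_P}\,dU\bigg|
\le\sum_{k\ge1}(|\beta||D|)^k\,\alpha^{\area(j)-k}\,\|F\|_\infty Z_Q
\le\alpha^{\area(j)}\|F\|_\infty Z_Q\sum_{k\ge1}2^{-k}.
\]
The last sum equals $1$, and $Z_Q\le Z_P$ by \eqref{eq:Z}. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}[The group $\SU(N)$]\label{remark:SU}
Theorem \ref{thm:main} holds as stated for $\SU(N)$ with $N\ge2$, an extension anticipated in \cite{CNS25a}. Restrict $z$ to the $N$th roots of unity, and let charges take values in $\Z/N\Z$. Since $\pm1\ne0$ in $\Z/N\Z$, the proofs of Lemmas \ref{lemma:selection} and \ref{lemma:rectangle} and of Proposition \ref{prop:main} are unchanged. Lemma \ref{lemma:moments} carries over because $|\Tr V|$ has the same law for both groups: a Haar element of $\SU(N)$ times an independent uniform phase is a Haar element of $\U(N)$.
\end{remark}

\end{document}
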